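\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lk}[1]{\overset{#1}{\longleftrightarrow}}

\title{A short proof of the sharp threshold\\ for the FA-2f kinetically constrained model}
\author{Claude}
\date{Autonomous unpublished manuscript}

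\begin{document}
\maketitle

\begin{abstract}
In the Fredrickson--Andersen 2-spin facilitated model on $\Z^d$ (FA-2f), updates are
allowed only at sites with two or more infected neighbours. Hartarsky, Martinelli and
Toninelli showed that, as the equilibrium density $q$ of infections vanishes, the
infection time of the origin satisfies
\[\tau_0=\exp\Big(\frac{d\cdot\lambda(d,2)+o(1)}{q^{1/(d-1)}}\Big)\quad\text{w.h.p.},\]
where $\lambda(d,2)$ is the threshold constant of 2-neighbour bootstrap percolation.
We give a short proof of their theorem, including its error terms and the bounds on the
mean, for all $d\ge2$ at once. The upper bound is proved from scratch and comes with a
slightly smaller error. Its main step is deterministic: a droplet with $n$ nested scales
can be translated along a legal path, every configuration of which is obtained from the
initial one by $O(n)$ flips and cyclic shifts of boxes.
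\end{abstract}

\section{Introduction}
The facilitated spin models of Fredrickson and Andersen \cite{FA} are the oldest
\emph{kinetically constrained models} (KCM) of the glass transition. They have a product
equilibrium measure, but a site can be updated only if enough of its neighbours are
infected (empty). When infections are rare, this makes the dynamics extremely slow. A
basic way to measure the slowdown is the time $\tau_0$ that the stationary process takes
to infect the origin.

For the 2-spin facilitated model, the sharp asymptotics of $\log\tau_0$ were predicted by
Toninelli, Biroli and Fisher \cite{TBF} and established by Hartarsky, Martinelli and
Toninelli \cite{HMT}. To leading order, $\tau_0$ is the inverse density of the critical
droplets of bootstrap percolation. The difficulty lies in the upper bound. One has to
show that a droplet can move without paying for the creation of a second one. In
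\cite{HMT} this is achieved through a hierarchy of conditional Poincar\'e inequalities
and several auxiliary Markov chains. The purpose of this paper is to replace that
machinery by one explicit path and a counting argument.

\subsection{Bootstrap percolation background}
Fix $d\ge2$. We identify a configuration with its set $\eta\subset\Z^d$ of
\emph{infected} sites and call the other sites \emph{healthy}. Under the measure $\mu$,
sites are infected independently with probability $q$. Unless stated otherwise,
asymptotic notation and `w.h.p.' (with probability tending to one) refer to $q\to0$.
Implicit constants depend only on $d$, and $q$ is always assumed small enough.

In 2-neighbour bootstrap percolation, one repeatedly infects every site with at least two
infected neighbours. We write $[\eta]$ for the set of sites eventually infected, starting
from $\eta$. A \emph{box} is a product of $d$ nonempty finite intervals of $\Z$. A box
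$R$ is \emph{internally filled} if $[\eta\cap R]=R$. Let $q_c(N)$ be the infimum of the
values of $q$ for which $\{1,\dots,N\}^d$ is internally filled with probability at least
$1/2$. Following \cite{Hol,BBDM}, set
\begin{equation}\label{eq:lambda}
\beta(p)=\frac{p+\sqrt{p(4-3p)}}2,\qquad g(z)=-\log\beta(1-e^{-z}),\qquad
\lambda=\lambda(d,2)=\int_0^\infty g(z^{d-1})\,dz.
\end{equation}
The function $\beta$ increases from $0$ to $1$ on $[0,1]$, so $g$ is positive and
decreasing. The integral is finite, and $\lambda(2,2)=\pi^2/18$ \cite{Hol}. We will use
the following two extensions of Holroyd's theorem \cite{Hol}, for the lower bound only.
Balogh, Bollob\'as, Duminil-Copin and Morris \cite[Theorem~1]{BBDM} proved that
\begin{equation}\label{eq:BBDM}
q_c(N)=\Big(\frac{\lambda+o(1)}{\log N}\Big)^{d-1}\qquad\text{as }N\to\infty.
\end{equation}
For $d=2$, Hartarsky and Morris \cite[Theorem~1.1]{HM} proved that, for some constant
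$C$ and all large $N$,
\begin{equation}\label{eq:HM}
q_c(N)\ge\frac{\lambda}{\log N}-\frac{C}{(\log N)^{3/2}}.
\end{equation}

\subsection{The model and main result}
In FA-2f, each site attempts an update at the rings of its own rate one Poisson clock.
If it has at least two infected neighbours at that moment, it becomes infected with
probability $q$ and healthy with probability $1-q$. Otherwise nothing happens. The
process $(\eta(t))_{t\ge0}$ is reversible with respect to $\mu$. We write $\bP_\mu$ and
$\bE_\mu$ for the law and expectation of the stationary process, and set
\[\tau_0=\inf\{t\ge0:0\in\eta(t)\}.\]

\begin{thm}\label{th:main}
For every $d\ge2$, FA-2f on $\Z^d$ satisfies, as $q\to0$,
\begin{align}
\bE_\mu[\tau_0]&\ge\exp\Big(\frac{d\cdot\lambda(d,2)}{q^{1/(d-1)}}\big(1-o(1)\big)\Big),
\label{eq:lower}\\
\bE_\mu[\tau_0]&\le\exp\Big(\frac{d\cdot\lambda(d,2)}{q^{1/(d-1)}}
\Big(1+O\big(q^{1/(2(d-1))}\log(1/q)\big)\Big)\Big).\label{eq:upper}
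\end{align}
For $d=2$ the lower bound can be strengthened to
\begin{equation}\label{eq:lower2}
\bE_\mu[\tau_0]\ge\exp\Big(\frac{\pi^2}{9q}\big(1-O(\sqrt q)\big)\Big).
\end{equation}
All three bounds hold w.h.p.\ with $\tau_0$ in place of $\bE_\mu[\tau_0]$.
\end{thm}

\begin{rem}
This is the main theorem of \cite{HMT}, except that \eqref{eq:upper} is stated there
with $\log^{O(1)}(1/q)$ in place of $\log(1/q)$. The proof of the upper bound in
\cite{HMT} is written for $d=2$ and gives the exponent $3$.
\end{rem}

\subsection{Relation to earlier work}
The upper bound of \cite{HMT} has two parts. The first controls relaxation inside a
droplet. It uses bisection, two constrained block chains, Poincar\'e inequalities for
FA-1f, and estimates on ratios of droplet probabilities. The second compares the motion
of droplets with a generalised coalescing and branching exclusion process, studied in the
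companion paper \cite{CBSEP}. To bound the mean of $\tau_0$, an earlier estimate on the
relaxation time of FA-2f is also needed. A streamlined account appears in
\cite[Section~5.3]{HT}, where the first part is presented for variants of the model. We
use none of these tools.

Several of our ideas do come from earlier work. Our droplets are essentially the
classical growth events of bootstrap percolation \cite{Hol,GH}, and their probability is
estimated in the usual way. The insight that a droplet should move by displacing its
core, on every scale, belongs to \cite{HMT}, where the underlying flexible structure is
credited to P.~Balister. The lower bound follows \cite[Section~2]{HMT}, except that we
take our input directly from \eqref{eq:BBDM} and \eqref{eq:HM}. Lemma~\ref{lem:paths} is
an instance of the canonical path method (see \emph{e.g.}\ \cite{LPW}). Legal paths
implementing permutations of sites are familiar from constrained lattice gases
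\cite{MST,Sha}. Finally, Lemma~\ref{lem:res} is a textbook resistance estimate, and
Proposition~\ref{prop:weak} is a weak Poincar\'e inequality in the spirit of \cite{RW}.

\subsection{Behind the proof: high-level ideas}
Throughout, $u=q^{-1/(d-1)}$ denotes the critical length scale. A droplet is a box built
from a single infection by attaching slabs one after another, none of which has two
consecutive healthy layers. With $n=O(\sqrt u)$ slabs, one obtains a droplet of
polynomial size in $1/q$ and of probability $\rho\approx e^{-d\lambda u}$. Three
observations lead from there to $\tau_0\lesssim1/\rho$.

\begin{enumerate}
\item \emph{Cyclic shifts are as cheap as flips.} Shifting the contents of a box
cyclically preserves $\mu$, and there are only polynomially many ways of doing so inside
a droplet. Hence a legal path which stays within $k$ flips and shifts of its starting
point costs at most $q^{-O(k)}$. We never need to keep track of its length or congestion.

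\item \emph{A partly translated droplet is still a droplet.} To translate a droplet with
layers $X_1,X_2,X_3$, say, we pass the next layer $F$ through it, one site at a time:
\[X_1X_2X_3F\ \to\ X_1X_2FX_3\ \to\ X_1FX_2X_3\ \to\ FX_1X_2X_3.\]
After adding at most two infections, each intermediate configuration is a droplet with
the \emph{same} number of slabs. So if droplets with $n$ slabs can infect any one of
their sites, then they can also move. In turn, a droplet with $n+1$ slabs can infect any
one of its sites by sending its core there and back. Each step of this induction
increases $k$ by a constant, so the final cost is only $q^{-O(\sqrt u)}$.

\item \emph{One droplet can be followed at a time.} Given a test function, consider its
$L^2$ norm on the event that there is a droplet at $z$. This is a real function of $z$,
whose gradient is controlled by the previous step. Since resistances in $\Z^2$ are
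logarithmic, bringing a given droplet to the origin costs little more than moving it by
one step. The factor $1/\rho$ then comes from a union bound over its starting position.
\end{enumerate}

These three steps are carried out in Sections~\ref{sec:paths}, \ref{sec:droplets} and
\ref{sec:upper} respectively.

\section{Proof of Theorem \ref{th:main}: lower bound}
We begin with some terminology. The \emph{layers} of a box in direction $i$ are its
nonempty intersections with the hyperplanes $\{x:x_i=a\}$, ordered by increasing $a$. A
set of sites is \emph{active} if it contains an infection. Side lengths of boxes are
counted in sites.

We need two elementary facts of Aizenman and Lebowitz \cite{AL}. First, if $\eta$ is
finite, then $[\eta]$ is a union of internally filled boxes. Second, an internally filled
box with longest side at least $k\ge1$ contains an internally filled box with longest
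side in $[k,2k]$. Note also that an internally filled box cannot have two consecutive
inactive layers.

In this section let $L=\lceil q^{-4}\rceil$ and $V=\{-L,\dots,L\}^d$. Let $\cS$ be the
event that $V$ contains an internally filled box with longest side at least $L$.

\begin{lem}\label{lem:bottleneck}
Uniformly in $t\ge0$, we have $\bP_\mu(\tau_0\le t)\le o(1)+t|V|\mu(\cS)$.
\end{lem}
\begin{proof}
Suppose that $0\in[\eta\cap V]$. Then either there is an infection within
$\ell^\infty$-distance $10d$ of the origin, or $V$ contains an internally filled box with
longest side in $[10d,20d]$. Such a box contains at least $5d$ infections. Therefore
\[\mu(0\in[\eta\cap V])\le O(q)+O(|V|q^{5d})=o(1).\]

Now assume that $0\notin[\eta(0)\cap V]$ and $\tau_0\le t$. Let $s\in(0,t]$ be the first
time at which $0\in[\eta(s)\cap V]$, and let $x\in V$ be the site that becomes infected
at time $s$. Let $R\subset V$ be a box containing $0$ and internally filled by $\eta(s)$.
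Then $x\in R$, since $R$ was not internally filled before. Moreover, $x$ has a neighbour
outside $V$. Otherwise $x$ would have two neighbours in $\eta(s-)\cap V$, and its
infection would leave $[\eta(s-)\cap V]$ unchanged. Hence $\eta(s)\in\cS$.

By reversibility, the expected number of flips in $V$ during $[0,t]$ that end in $\cS$
equals the expected number of those that start in $\cS$. This is at most $t|V|\mu(\cS)$,
since the flip rates are at most one.
\end{proof}

\begin{lem}\label{lem:S}
If $2L+1\le N\le e^{\lambda/q}$ and $q<q_c(N)$, then $\mu(\cS)=O((L/N)^d)$.
\end{lem}
\begin{proof}
With probability at least $1-dN^de^{-qL}=1-o(1)$, every axis-parallel segment of $L$
sites in the cube $\{1,\dots,N\}^d$ is active. On this event, an infected box with side
at least $L$ in direction $i$ fills the cube. Indeed, it grows layer by layer, first in
the directions other than $i$ and then in direction $i$. The cube contains
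$m=\lfloor N/(2L+1)\rfloor^d$ disjoint translates of $V$, so $q<q_c(N)$ gives
\[1/2\ge1-(1-\mu(\cS))^m-o(1)\ge1-e^{-m\mu(\cS)}-o(1).\]
Thus $\mu(\cS)\le1/m$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:main}]
For $N$ as in Lemma~\ref{lem:S}, the two lemmas give
$\bP_\mu(\tau_0\le t)\le o(1)+O(tq^{-8d}N^{-d})$. Hence $\tau_0\ge q^{9d}N^d$ w.h.p., and
consequently $\bE_\mu[\tau_0]\ge q^{9d}N^d/2$. By \eqref{eq:BBDM}, we may take
$N=\lfloor e^{(\lambda-\varepsilon)u}\rfloor$ for any fixed $\varepsilon\in(0,\lambda)$
and $q$ small enough. This proves \eqref{eq:lower}.

If $d=2$, take $N=\lfloor\exp(\lambda/q-C'/\sqrt q)\rfloor$ instead. For a large enough
constant $C'$, \eqref{eq:HM} gives
$q_c(N)\ge q+C'q^{3/2}/\lambda-C(2q/\lambda)^{3/2}>q$, and \eqref{eq:lower2} follows.
\end{proof}

\section{Legal paths and edit distance}\label{sec:paths}
In this section we set up the tool that turns paths into functional inequalities.

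\subsection{Notation}
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. We write $\eta^x$ for $\eta$ with
the state of $x$ flipped, and $c_x(\eta)$ for the indicator that $x$ has at least two
neighbours in $\eta$. A \emph{legal path} is a sequence of configurations in which each
step has the form $\eta\to\eta^x$ with $c_x(\eta)=1$. The reverse of a legal path is
legal.

When configurations are restricted to be subsets of a box $V$, we still write $\mu$ for
the product measure on them. For a function $f$ of such configurations and
$\Lambda\subset V$, set
\[\cD_\Lambda(f)=q(1-q)\sum_{x\in\Lambda}\mu\big(c_x(\eta)(f(\eta^x)-f(\eta))^2\big).\]
Thus $\cD_V(f)=-\mu(f\cL_Vf)$, where $\cL_V$ is the generator of FA-2f in $V$ with all
sites outside $V$ kept healthy.

For a box $R$ and a direction $i$, the \emph{cyclic shift} $\theta_{R,i}$ is the
following permutation of sites. It translates the last layer of $R$ in direction $i$ onto
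the first one, translates the other layers by $e_i$, and fixes all sites outside $R$. It
acts on configurations by taking images, and this action preserves $\mu$.

\begin{defn}[Edit distance]
Fix a box $\Lambda$ and consider configurations contained in $\Lambda$. An \emph{edit} is
either a flip $\eta\mapsto\eta^x$ with $x\in\Lambda$, legal or not, or a power
$\theta_{R,i}^t$ with $R\subset\Lambda$ and $t\in\Z$. Let $\dist(\eta,\eta')$ be the
least number of edits turning $\eta$ into $\eta'$. We write
\[\eta\lk{k}\eta'\]
if there is a legal path from $\eta$ to $\eta'$, each configuration of which is contained
in $\Lambda$ and lies within distance $k$ of $\eta$ or of $\eta'$.
\end{defn}

The inverse of an edit is an edit, so $\dist$ is a metric. The relation $\lk{k}$ is
reflexive and symmetric. The triangle inequality gives the following rule, in which the
number of concatenated paths plays no role.

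\begin{obs}\label{obs:concat}
Suppose that $\eta_0\lk{k}\eta_1\lk{k}\cdots\lk{k}\eta_m$ and that each $\eta_j$ is
within distance $c$ of $\eta_0$ or of $\eta_m$. Then $\eta_0\lk{k+c}\eta_m$.
\end{obs}

\subsection{A canonical path bound}
\begin{lem}\label{lem:paths}
Let $\Lambda\subset V$ be boxes, let $\Phi$ be an edit in $\Lambda$ and let $k\ge1$ be an
integer. Let $\cA$ be a set of configurations in $\Lambda$ such that $\eta\lk{k}\Phi\eta$
for all $\eta\in\cA$. Then, for any function $f$ of the configuration in $V$,
\[\mu\big(\one_{\{\eta\cap\Lambda\in\cA\}}(f-f\circ\Phi)^2\big)
\le(|\Lambda|/q)^{O(k)}\,\cD_\Lambda(f).\]
\end{lem}
\begin{proof}
Infections outside $\Lambda$ can only increase $c_x$. By conditioning on them, we may
therefore assume that $V=\Lambda$. There are at most $(d+1)|\Lambda|^3$ edits, including
the identity. So a ball of radius $k+1$ contains at most $b=((d+1)|\Lambda|^3)^{k+1}$
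configurations.

For $\eta\in\cA$, the path from $\eta$ to $\Phi\eta$ stays in the ball of radius $k+1$
around $\eta$. After erasing loops, it has at most $b$ steps. By the Cauchy--Schwarz
inequality,
\[(f(\eta)-f(\Phi\eta))^2\le b\sum_{\xi:\,\dist(\eta,\xi)\le k+1}\ \sum_{x\in\Lambda}
c_x(\xi)(f(\xi^x)-f(\xi))^2.\]
An edit changes the number of infections by at most one, so
$\mu(\eta)\le q^{-k-1}\mu(\xi)$ for each $\xi$ in this sum. Each $\xi$ appears for at
most $b$ choices of $\eta$. Multiplying by $\mu(\eta)$ and summing over $\eta\in\cA$
proves the inequality with constant $b^2q^{-k-2}/(1-q)$.
\end{proof}

\section{Droplets}\label{sec:droplets}
This section contains the main argument. We define droplets, state their two properties,
and prove the second one, which says that they can move.

\subsection{Definition and main properties}
A \emph{staircase} of a box is a lattice path from its minimal corner to its maximal
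corner with steps in $\{e_1,\dots,e_d\}$. A sequence of layers $F_1,\dots,F_m$ is
\emph{traversable} if $F_1$ and $F_m$ are active and no two consecutive layers are
inactive. The empty sequence is also traversable.

\begin{defn}[Droplets]\label{def:droplet}
Let $B$ be a box, $\eta$ a configuration and $\ell\ge1$ an integer.
\begin{itemize}
\item $B$ is a \emph{$(0,\ell)$-droplet} for $\eta$ if it has a fully infected staircase
with at most $\ell$ sites.
\item For $n\ge1$, $B$ is an \emph{$(n,\ell)$-droplet} for $\eta$ if, for some direction
$i$ and some $m\ge0$, the last $m$ layers of $B$ in direction $i$ form a traversable
sequence, and the rest of $B$ is an $(n-1,\ell)$-droplet. We call the latter the
\emph{core} of $B$.
\end{itemize}
\end{defn}

This property depends only on $\eta\cap B$. It is preserved by adding infections and by
increasing $\ell$. In Section~\ref{sec:upper} we only need $\ell=1$, but longer
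staircases will appear in the induction.

\begin{prop}[Probability of droplets]\label{prop:proba}
For all integers $L\ge2$ and $M\ge1$, a given cube of side $L$ is a $(dM,1)$-droplet with
probability at least $q^{2dM+1}\exp(-d\lambda uL^{1/M})$.
\end{prop}

This standard computation is done in Appendix~\ref{app}. For the rest of the section, fix
an arbitrary box $\Lambda$. All configurations and droplets are contained in $\Lambda$.

\begin{prop}[Mobility of droplets]\label{prop:mobile}
Let $B$ be an $(n,1)$-droplet for $\eta$ and let $k=(d+11)(n+1)$.
\begin{enumerate}
\item[(1)] For every $x\in B$ we have $\eta\lk{k}\eta\cup\{x\}$.
\item[(2)] If $R=B\cup(B+e_i)\subset\Lambda$ and $R\setminus B$ is active, then
$\eta\lk{k}\theta_{R,i}\eta$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:mobile}}
We argue by induction, using the following statement.
\begin{quote}
$H(n,\ell,k)$: whenever $B$ is an $(n,\ell)$-droplet for $\eta$ and $x\in B$, we have
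$\eta\lk{k}\eta\cup\{x\}$.
\end{quote}
Note that $H(n,\ell+1,k)$ implies $H(n,\ell,k)$. The induction step rests on two lemmas.

\begin{lem}[Reaching the next layer]\label{lem:layer}
Assume $H(n,\ell,k)$. Let $B$ be an $(n,\ell)$-droplet for $\eta$, let
$e\in\{\pm e_1,\dots,\pm e_d\}$ and suppose that $F=(B+e)\setminus B\subset\Lambda$. If
$F$ or $F+e$ is active, then $\eta\lk{k+3}\eta\cup\{x\}$ for all $x\in B\cup F$.
\end{lem}

\begin{lem}[Moving by one step]\label{lem:move}
Assume $H(n,\ell+1,k)$. Let $B$ be an $(n,\ell)$-droplet for $\eta$, suppose that
$R=B\cup(B+e_i)\subset\Lambda$ and let $F=R\setminus B$. If $F$ is active, or if both
$F+e_i$ and $(B-e_i)\setminus B$ are active, then $\eta\lk{k+d+9}\theta_{R,i}\eta$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:mobile}]
We show by induction on $n$ that
\begin{equation}\label{eq:H}
H\big(n,\ell,\ell+(d+11)n\big)\text{ holds for all }\ell\ge1.
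\end{equation}
Then (1) follows by taking $\ell=1$, and (2) follows by taking $\ell=2$ and applying
Lemma~\ref{lem:move}.

\smallskip\noindent\emph{Base case.}
Let $B$ be a $(0,\ell)$-droplet for $\eta$ and let $x\in B$. Suppose that two staircases
$\gamma,\gamma'$ of $B$ differ by the exchange of two consecutive steps. The site of
$\gamma'\setminus\gamma$ and the site of $\gamma\setminus\gamma'$ each have two
neighbours in $\gamma\cap\gamma'$. So we can pass legally from $\eta\cup\gamma$ to
$\eta\cup\gamma'$ via $\eta\cup\gamma\cup\gamma'$. Any two staircases of $B$ are
connected by such exchanges. Starting from the infected one, we obtain a legal path from
$\eta$ to $\eta\cup\gamma_x$, where $\gamma_x$ is a staircase through $x$.

The set $\gamma\cup\gamma'$ has at most $\ell+1$ sites and contains the minimal corner of
$B$, which is in $\eta$. Hence this path stays within distance $\ell$ of $\eta$. The same
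construction joins $\eta\cup\{x\}$ to $\eta\cup\gamma_x$ within distance $\ell$ of
$\eta\cup\{x\}$. This proves $H(0,\ell,\ell)$.

\smallskip\noindent\emph{Induction step.}
It suffices to show that $H(n-1,\ell+1,k)$ implies $H(n,\ell,k+d+10)$. Let $B$ be an
$(n,\ell)$-droplet for $\eta$, with core $K$ followed by the traversable layers
$F_1,\dots,F_m$ in direction $i$. The case $x\in K$ is covered by the hypothesis, so let
$x\in F_{r+1}$ with $0\le r<m$. For $0\le t\le r$ set
\[\eta_t=\big(\theta_{K\cup F_1\cup\dots\cup F_t,\,i}\big)^t\,\eta.\]
This single edit rearranges the contents of $B$ as follows:
\[K\,F_1\cdots F_m\quad\longmapsto\quad F_1\cdots F_t\,K\,F_{t+1}\cdots F_m.\]
In particular, $K_t=K+te_i$ is an $(n-1,\ell)$-droplet for $\eta_t$, the layer in front
of it is $F_{t+1}$, and $\eta_{t+1}=\theta_{K_t\cup K_{t+1},i}\,\eta_t$ for $t<r$.

If $F_{t+1}$ is inactive, then traversability implies that $1<t+1<m$ and that $F_t$ and
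$F_{t+2}$ are active for $\eta$. In that case, the layer just behind $K_t$ and the layer
$F_{t+2}$ are both active for $\eta_t$. So Lemmas~\ref{lem:move} and \ref{lem:layer}
apply whether or not $F_{t+1}$ is active, and give
\[\eta_t\lk{k+d+9}\eta_{t+1}\quad(0\le t<r),\qquad\eta_r\lk{k+3}\eta_r\cup\{x\}.\]
To bring the core back, note that the shifts above all fix $x$. The same argument applied
to $\eta\cup\{x\}$ therefore gives $\eta_t\cup\{x\}\lk{k+d+9}\eta_{t+1}\cup\{x\}$ for
$t<r$. Each term of the sequence
\[\eta=\eta_0,\ \dots,\ \eta_r,\ \eta_r\cup\{x\},\ \dots,\ \eta_0\cup\{x\}=\eta\cup\{x\}\]
is within one edit of $\eta$ or of $\eta\cup\{x\}$. By Observation~\ref{obs:concat},
$\eta\lk{k+d+10}\eta\cup\{x\}$.
\end{proof}

We turn to the two lemmas. For the first one, we let an infection walk along $F$, with
the droplet supplying the second infected neighbour at each step.

\begin{proof}[Proof of Lemma \ref{lem:layer}]
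We may assume that $x\in F\setminus\eta$. Suppose that $\xi$ agrees with $\eta$ on $B$,
and that $y\in F$ has a neighbour in $\xi\setminus B$. Since $y-e\in B$, and $B$ is an
$(n,\ell)$-droplet for both $\xi$ and $\xi^y$, we have
\[\xi\lk{k}\xi\cup\{y-e\}\lk{0}\xi^y\cup\{y-e\}\lk{k}\xi^y.\]
Hence $\xi\lk{k+1}\xi^y$.

Now take a shortest nearest neighbour path $x^0,x^1,\dots,x^r=x$ such that
$x^0\in\eta\cap(F\cup(F+e))$ and $x^1,\dots,x^r\in F$. By minimality, $x^1,\dots,x^r$ are
distinct and healthy. Infect $x^1$ and then, for $j=2,\dots,r$, infect $x^j$ and heal
$x^{j-1}$. Each of these flips is of the type just considered, and the configuration
never differs from $\eta$ at more than two sites. We conclude by
Observation~\ref{obs:concat}.
\end{proof}

For the second lemma, we first interpolate between $\eta$ and its shift without regard to
the constraints.

\begin{clm}\label{clm:stretch}
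Let $B$ be an $(n,\ell)$-droplet for $\eta$ and let $R=B\cup(B+e_i)\subset\Lambda$. There
exist configurations $\eta=\xi_0,\xi_1,\dots,\xi_S=\theta_{R,i}\eta$ and sets
$Z_0,\dots,Z_S\subset R$ of at most two sites each, such that
\begin{enumerate}
\item[(a)] consecutive configurations differ at no more than two sites, which lie in $R$;
\item[(b)] $\dist(\eta,\xi_s)\le d$ for all $s$;
\item[(c)] $R$ is an $(n,\ell+1)$-droplet for $\xi_s\cup Z_s$ for all $s$.
\end{enumerate}
\end{clm}
\begin{proof}
By symmetry, assume that $i=1$. List the sites of $B$ as $y^1,\dots,y^S$ in decreasing
lexicographic order. Obtain $\xi_s$ from $\xi_{s-1}$ by exchanging the states of $y^s$
and $y^s+e_1$. On each line of $R$ parallel to $e_1$, these exchanges carry the last
state to the first position and advance the other states by one. Thus
$\xi_S=\theta_{R,1}\eta$, and (a) is clear.

Fix $s$ and let $W=\{y^1,\dots,y^s\}$. If $s\ge1$, group the sites of $W$ according to
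the first coordinate in which they differ from $y^s$, placing $y^s$ itself in the $d$-th
group. This splits $W$ into at most $d$ boxes, each consisting of consecutive terms of
the list. The exchanges corresponding to such a box $U$ compose to
$\theta_{U\cup(U+e_1),1}$. This proves (b).

It remains to prove (c). The state that $y\in B$ has in $\eta$ is found in $\xi_s$ at the
site
\[\phi(y)=\begin{cases}y+e_1&\text{if }y\in W,\\ y&\text{otherwise.}\end{cases}\]
Let $a$ be the first coordinate of $y^{\max(s,1)}$ and let $\Pi=\{x:x_1=a\}$. Then $W$
contains all $y\in B$ with $y_1>a$ and none with $y_1<a$. Define $\pi:R\to B$ by
$\pi(x)=x$ if $x_1\le a$ and $\pi(x)=x-e_1$ otherwise. We have $\pi(\phi(y))=y$ for all
$y\in B$. Therefore,
\begin{equation}\label{eq:active}
\text{if $X\subset B$ is active for $\eta$, then $\pi^{-1}(X)$ is active for $\xi_s$.}
\end{equation}

Let $B=B_n\supset B_{n-1}\supset\dots\supset B_0$ be the successive cores given by
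Definition~\ref{def:droplet}. They share the same minimal corner. Set
$B_j'=\pi^{-1}(B_j)$. This is the box $B_j\cup(B_j+e_1)$ if $B_j$ meets $\Pi$, and $B_j$
otherwise. We will show that $R=B_n'\supset\dots\supset B_0'$ can serve as successive
cores for $\xi_s\cup Z_s$.

The box $B_{j-1}'$ is obtained from $B_j'$ by removing its last layers, in the same
direction as for $B_j$. These layers are the preimages under $\pi$ of the layers removed
from $B_j$, so they form a traversable sequence by \eqref{eq:active}. The only exception
is when $B_j$ meets $\Pi$ and $B_{j-1}$ does not. Then the direction is $1$, and the
preimage of the layer $B_j\cap\Pi$ consists of two consecutive layers. We distinguish two
cases.

\smallskip\noindent\emph{Assume $B_0\cap\Pi=\varnothing$.}
The exception occurs for exactly one $j$. Let $Z_s$ consist of one site from each of the
two layers in question. A traversable sequence remains traversable when one layer is
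replaced by two active ones. Moreover, $B_0'=B_0$ is disjoint from $W$, so its staircase
is still infected in $\xi_s$. Thus (c) holds.

\smallskip\noindent\emph{Assume $B_0\cap\Pi\ne\varnothing$.}
The exception does not occur, and we only need an infected staircase of
$B_0'=B_0\cup(B_0+e_1)$. Let $v^1,\dots,v^m$, with $m\le\ell$, be a staircase of $B_0$
infected in $\eta$. It is lexicographically increasing, so its sites in $W$ are
$v^{r+1},\dots,v^m$ for some $0\le r\le m$. With $r'=\max(r,1)$, the sequence
\[v^1,\dots,v^{r'},\ v^{r'}+e_1,\dots,v^m+e_1\]
is a staircase of $B_0'$ with $m+1$ sites. It contains the $m$ distinct sites
$\phi(v^1),\dots,\phi(v^m)$, which are infected in $\xi_s$. Letting $Z_s$ consist of the
remaining site gives (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:move}]
With the notation of Claim~\ref{clm:stretch}, set $\zeta_s=\xi_s\cup Z_s$ and consider
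the sequence
\[\eta=\xi_0\subset\zeta_0\subset\zeta_0\cup\zeta_1\supset\zeta_1\subset\zeta_1\cup\zeta_2
\supset\dots\supset\zeta_S\supset\xi_S=\theta_{R,i}\eta.\]
Refine it so that sites are added or removed one at a time. All these sites lie in $R$.
By (a), every resulting configuration differs from some $\xi_s$ at no more than six
sites. By (b), it is then within distance $d+6$ of $\eta$. In view of
Observation~\ref{obs:concat}, it is enough to check that consecutive configurations are
related by $\lk{k+3}$.

Between $\zeta_0$ and $\zeta_S$ this follows from $H(n,\ell+1,k)$, because $R$ is an
$(n,\ell+1)$-droplet throughout by (c). Between $\xi_0$ and $\zeta_0$ it follows from
Lemma~\ref{lem:layer}, applied to $B$ and $e=e_i$. Between $\xi_S$ and $\zeta_S$ we apply
Lemma~\ref{lem:layer} to $B+e_i$, which is an $(n,\ell)$-droplet for $\xi_S$, and
$e=-e_i$. To check its hypothesis, note that the layer behind $B+e_i$ is the first layer
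of $R$. In $\xi_S$ it carries the states that $F$ had in $\eta$. If it is inactive, then
the layer behind it, $(B-e_i)\setminus B$, is active for $\eta$ by assumption, and it is
unaffected by the shift.
\end{proof}

\section{Proof of Theorem \ref{th:main}: upper bound}\label{sec:upper}
Set $M=\lceil\sqrt u\rceil$. We will use droplets of every integer side length
$L\ge L_0:=\lceil q^{-4}\rceil$, and all estimates below are uniform in $L$. The choice
$L=L_0$ gives the bound w.h.p., while larger values control the tail of $\tau_0$. Since
$u\le1/q\le L^{1/4}$ and $M\ge12$ for small $q$, we have
\begin{equation}\label{eq:scales}
qL\ge L^{3/4},\qquad uL^{1/M}+M\log L=O(L^{1/3}).
\end{equation}
The upper bound follows from a single functional inequality.

\begin{prop}\label{prop:weak}
There exists $\kappa=\kappa(d)>0$ such that the following holds for $q$ small enough and
all $L\ge L_0$, with
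\[T_L=\exp\big(d\lambda uL^{1/M}+\kappa M\log L\big).\]
Let $V$ be a cube centred at the origin, large enough depending on $q$ and $L$. Let $f$
be a $[0,1]$-valued function of the configuration in $V$ which vanishes whenever the
origin is infected. Then
\[\mu(f^2)\le T_L\,\cD_V(f)+e^{-3\sqrt L}.\]
\end{prop}

\subsection{From Proposition \ref{prop:weak} to the infection time}
Consider FA-2f in $V$ with healthy boundary condition. Let $f_t(\eta)$ be the probability
that $\tau_0>t$ for this finite chain started at $\eta$. The function $f_t$ vanishes when
$0\in\eta$ and satisfies $\partial_tf_t=\cL_Vf_t$ elsewhere. By
Proposition~\ref{prop:weak},
\[\frac{d}{dt}\mu(f_t^2)=-2\cD_V(f_t)\le-\frac2{T_L}\big(\mu(f_t^2)-e^{-3\sqrt L}\big).\]
Hence $\mu(f_t)^2\le\mu(f_t^2)\le e^{-3\sqrt L}+e^{-2t/T_L}$. In the graphical
construction on $\Z^d$, the trajectory of the origin up to time $t$ is almost surely
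determined by the initial states and update attempts in a finite region. So
$\mu(f_t)\to\bP_\mu(\tau_0>t)$ as $V\uparrow\Z^d$. Taking $t=LT_L$, we obtain
\begin{equation}\label{eq:tail}
\bP_\mu(\tau_0>LT_L)\le e^{-\sqrt L}\qquad\text{for all }L\ge L_0.
\end{equation}
In particular, $\tau_0\le L_0T_{L_0}$ w.h.p. Furthermore, $LT_L$ increases to infinity
with $L$ and is at most $e^{O(L^{1/3})}$ by \eqref{eq:scales}. Thus \eqref{eq:tail} also
gives
\[\bE_\mu[\tau_0]\le L_0T_{L_0}+\sum_{L\ge L_0}(L+1)T_{L+1}e^{-\sqrt L}=L_0T_{L_0}+o(1).\]
Finally, $L_0^{1/M}=1+O(\log(1/q)/\sqrt u)$, so that
\[\log(L_0T_{L_0})=d\lambda u+O\big(\sqrt u\log(1/q)\big).\]
This proves \eqref{eq:upper}, both in mean and w.h.p.

\subsection{Proof of Proposition \ref{prop:weak}}
We need the logarithmic bound on the resistance between opposite corners of a square. For
completeness, we include the usual proof by P\'olya's urn (see \cite[Chapter~9]{LPW}).

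\begin{lem}\label{lem:res}
Let $h:\{0,\dots,r\}^2\to\mathbb R$, and let $\cE(h)$ be the sum of $(h(z)-h(z'))^2$ over
the edges $\{z,z'\}$ of this grid. Then, for $1\le m\le r$,
\[(h(m,m)-h(0,0))^2\le2(1+\log m)\,\cE(h).\]
\end{lem}
\begin{proof}
For $0\le j\le m$, let $h_j$ be the average of $h$ over the $j+1$ points $(a,b)$ with
$a+b=j$. For $j<m$, give the edges from such a point to $(a+1,b)$ and $(a,b+1)$ the
respective weights
\[\frac{a+1}{(j+1)(j+2)}\qquad\text{and}\qquad\frac{b+1}{(j+1)(j+2)}.\]
The total weight leaving each point of level $j$ is $1/(j+1)$, and the total weight
entering each point of level $j+1$ is $1/(j+2)$. So $h_{j+1}-h_j$ is a convex combination
of the increments of $h$ along these edges, with weights at most $1/(j+1)$. By Jensen's
inequality, $(h_{j+1}-h_j)^2\le\cE_j/(j+1)$, where $\cE_j$ is the contribution of these
edges to $\cE(h)$. The symmetric argument leads from $h(m,m)$ to the same average $h_m$,
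using different edges. The Cauchy--Schwarz inequality then bounds $(h(m,m)-h(0,0))^2$ by
$2\cE(h)\sum_{j=1}^m1/j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Identify $\Z^2$ with $\Z^2\times\{0\}^{d-2}$. For $z\in\Z^2$, let $\cA_z$ be the event
that $Q_z=z+\{0,\dots,L-1\}^d$ is a $(dM,1)$-droplet. Set $\rho=\mu(\cA_0)$,
$J=\lceil L/\rho\rceil$ and $r=JL$. By Proposition~\ref{prop:proba} and
\eqref{eq:scales},
\begin{equation}\label{eq:J}
J\le L^{O(M)}\exp\big(d\lambda uL^{1/M}\big),\qquad\log r=O(L^{1/3}).
\end{equation}
Assume that $V\supset\{0,\dots,r+L\}^d$ and define
\[h(z)=\mu\big(\one_{\cA_z}f^2\big)^{1/2},\qquad z\in\{0,\dots,r\}^2.\]
The cubes $Q_{(jL,jL)}$ with $1\le j\le J$ are disjoint. So the probability that none of
the events $\cA_{(jL,jL)}$ occurs is $(1-\rho)^J\le e^{-L}$. As $f^2\le1$, we get
\begin{equation}\label{eq:union}
\mu(f^2)\le e^{-L}+\sum_{j=1}^Jh(jL,jL)^2.
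\end{equation}

\smallskip\noindent\emph{Bounding $h$ at the origin.}
Apply Lemma~\ref{lem:paths} with $\Lambda=Q_0$, with $\Phi$ the flip at the origin and
with the event $\cA_0\cap\{0\notin\eta\}$. By Proposition~\ref{prop:mobile}(1), we may
take $k=O(M)$. Since $f$ vanishes when the origin is infected,
\begin{equation}\label{eq:origin}
h(0)^2=\mu\big(\one_{\cA_0\cap\{0\notin\eta\}}(f-f\circ\Phi)^2\big)\le L^{O(M)}\cD_V(f).
\end{equation}

\smallskip\noindent\emph{Bounding the gradient of $h$.}
Consider an edge $\{z,z+e_i\}$ of the grid. Let $R=Q_z\cup Q_{z+e_i}$ and
$\theta=\theta_{R,i}$. The shift $\theta$ preserves $\mu$, and $\theta\eta\in\cA_{z+e_i}$
if and only if $\eta\in\cA_z$. Hence $h(z+e_i)$ is the $L^2(\mu)$ norm of
$\one_{\cA_z}(f\circ\theta)$. By the triangle inequality,
\[(h(z)-h(z+e_i))^2\le\mu\big(\one_{\cA_z}(f-f\circ\theta)^2\big)
\le L^{O(M)}\cD_R(f)+e^{-qL}.\]
For the second inequality we split according to whether $R\setminus Q_z$ is active. If it
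is, we use Proposition~\ref{prop:mobile}(2) and Lemma~\ref{lem:paths} with $\Lambda=R$.
The opposite event has probability $(1-q)^{L^{d-1}}\le e^{-qL}$, and on it we use
$|f-f\circ\theta|\le1$. Each site belongs to $O(L^2)$ of the boxes $R$, so summing over
the edges gives
\begin{equation}\label{eq:energy}
\cE(h)\le L^{O(M)}\cD_V(f)+O(r^2)e^{-qL}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
By Lemma~\ref{lem:res}, \eqref{eq:origin}, \eqref{eq:energy} and the bound on $\log r$ in
\eqref{eq:J}, each $1\le j\le J$ satisfies
\[h(jL,jL)^2\le2h(0)^2+4(1+\log r)\cE(h)\le L^{O(M)}\cD_V(f)+O(r^3)e^{-qL}.\]
Inserting this in \eqref{eq:union} yields
\[\mu(f^2)\le JL^{O(M)}\cD_V(f)+O(r^4)e^{-qL}+e^{-L}.\]
By \eqref{eq:J}, the coefficient of $\cD_V(f)$ is at most $T_L$ if $\kappa$ is large
enough. By \eqref{eq:scales} and \eqref{eq:J}, the other two terms add up to at most
$\exp(O(L^{1/3})-L^{3/4})\le e^{-3\sqrt L}$.
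\end{proof}

\appendix
\section{Probability of droplets}\label{app}
\begin{proof}[Proof of Proposition \ref{prop:proba}]
We first recall Holroyd's estimate for traversability \cite{Hol}. Consider disjoint
layers, each active with probability $p\ge q$. Let $P_m$ be the probability that, among
$m$ of them, no two consecutive ones are inactive. Then $P_0=P_1=1$ and
$P_m=pP_{m-1}+p(1-p)P_{m-2}$. Since $\beta(p)^2=p\beta(p)+p(1-p)$ and $\beta(p)\le1$,
induction gives $P_m\ge\beta(p)^m$. The probability that $m$ layers form a traversable
sequence is $1$ for $m=0$, $p$ for $m=1$, and $p^2P_{m-2}$ for $m\ge2$. In every case it
is at least
\begin{equation}\label{eq:trav}
q^2\beta(p)^{\max(m-1,0)}.
\end{equation}

Now let $b_j=L^{j/M}$ for $j\in\Z$. We require the minimal corner of the cube to be
infected. For $0\le j<M$, we pass from the cube of side $\lceil b_j\rceil$ at this corner
to the one of side $\lceil b_{j+1}\rceil$ by attaching
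$m=\lceil b_{j+1}\rceil-\lceil b_j\rceil$ layers in each of the $d$ directions in turn.
We require all these $dM$ sequences of layers to be traversable. The requirements concern
disjoint sets of sites, and together they make the cube a $(dM,1)$-droplet.

At stage $j$ we have $\max(m-1,0)\le b_{j+1}-b_j$. Each layer has at least $b_j^{d-1}$
sites, so $p\ge1-\exp(-qb_j^{d-1})$ and $\beta(p)\ge\exp(-g(qb_j^{d-1}))$. By
\eqref{eq:trav}, the requirements hold with probability at least
\[q^{2dM+1}\exp\Big(-d\sum_{j=0}^{M-1}(b_{j+1}-b_j)\,g(qb_j^{d-1})\Big).\]
Since $b_{j+1}-b_j=L^{1/M}(b_j-b_{j-1})$ and $g$ is positive and decreasing, the sum is
at most
\[L^{1/M}\int_0^\infty g(qz^{d-1})\,dz=L^{1/M}\lambda u.\qedhere\]
\end{proof}

\end{document}
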